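\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Des}{Des}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
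\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ex*}{Example}

\title[Schubert classes and codimension 2 cycles]{Schubert classes and codimension 2 cycles on Severi-Brauer flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $A$ be a central simple algebra of degree $n$ over a field $F$ of any characteristic. The Schubert classes $\sigma_\lambda$ form a basis of the Chow group of $\Gr(d,n)$. Which of them are classes of subvarieties of the twisted form $\SB(d,A)$? For the class of a point the condition is $\ind(A)\mid d$ \cite{Bl}, and the case $d=1$ is due to Artin \cite{Art}. Junkins, Krashen and Lemire \cite[Theorem 3.7]{JKL} proved that $\SB(d,A)$ contains a twisted form of the Schubert variety $X_\lambda$ itself exactly when $\ind(A)$ divides
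$$
a_j=n-d+j-\lambda_j
$$
for every \emph{corner} of $\lambda$, that is, for every $j$ with $\lambda_j>\lambda_{j+1}$.

A Schubert class may have other representatives, and these can exist over $F$ when no twisted Schubert variety does. We answer the question with no hypothesis on the representative. Put $\lambda_0=\infty$ and $\lambda_{d+1}=0$. Call a corner $j$ \emph{flexible} if $\lambda_{j-1}>\lambda_j=\lambda_{j+1}+1$, and \emph{rigid} otherwise.

\begin{thm*}[\ref{thm:main}]
The following are equivalent.
\begin{enumerate}
\item $\SB(d,A)$ has a closed subvariety whose class over $\ov F$ is $\sigma_\lambda$.
\item The class $[\OO_{X_\lambda}]$ lies in the image of $K_0(\SB(d,A))$.
\item $\ind(A)\mid a_j$ for every rigid corner $j$, and $\exp(A)\mid a_j$ for every flexible corner $j$.
\end{enumerate}
\end{thm*}

We prove this, and also the criterion of \cite{JKL}, for every Schubert class on every variety of flags of right ideals of $A$. When $\ind(A)=\exp(A)$ we also find the least multiple of $\sigma_\lambda$ which is defined over $F$, a problem posed in \cite[Section 4.1]{JKL}.

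The distinction between the two kinds of corners comes from complex geometry. Apart from the values $a_j=1,n-1$, where it does not affect (3), it is the one in Coskun's classification of the classes represented only by Schubert varieties \cite{Co}. That classification was refined by Liu \cite{Liu} and extended to flag varieties by Liu, Sheshmani and Yau \cite{LSY}. In characteristic $0$, the necessity of the condition at rigid corners for (1) could be deduced from their work. Our proof does not use it.

The other main result of \cite{JKL} is that $\CH^2(\SB(2,A))$ has no torsion if $\ind(A)\mid 12$. For $d=1$ much more is known, through the work of Karpenko \cite{Ka98}. Our second theorem reduces the general problem to that case.

\begin{thm*}[\ref{thm:torsion}, \ref{cor:range}]
For every $A$ and every $0<d<n$,
$$
\Tors\CH^2(\SB(d,A))\cong\Tors\CH^2(\SB(A^{\otimes d})).
$$
This group vanishes for all algebras of index $N$ if and only if $N/\gcd(N,d)$ is divisible neither by $8$ nor by the square of an odd prime.
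\end{thm*}

For $d=2$, the exact range therefore consists of the indices which divide $8$ times an odd square-free number. This theorem also holds for all varieties of flags of ideals.

For the first theorem, the subvarieties are built from divisors and symplectic involutions. The converse uses a degeneration theorem of Brion \cite{Bri} and a reduction to Schubert varieties of codimension at most $2$. For the second theorem, we show that the index of an algebra can be lowered to its exponent without killing any class in $H^3(F,\Q/\Z(2))$. This rests on a computation with Dynkin indices, of the kind used for versal flag varieties by Merkurjev, Neshitov and Zainoulline \cite{MNZ}.

\section{Schubert classes on twisted flag varieties}

\subsection{Severi-Brauer flag varieties}

For $0<d_1<\dots<d_m<n$, let $X=\SB(d_1,\dots,d_m;A)$ be the variety of flags of right ideals of $A$ of reduced ranks $d_1,\dots,d_m$. We write $\Fl(A)$ for the variety of complete flags. A bar denotes extension of scalars to an algebraic closure $\ov F$. A class in $\CH(\ov X)$ or $K_0(\ov X)$ is \emph{rational} if it comes from $X$.

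Over a separable closure, write $A=\End(V)$, so that right ideals correspond to subspaces of $V$. Choose a basis $\epsilon_1,\dots,\epsilon_n$ of $V$, put $V^k=\langle\epsilon_{k+1},\dots,\epsilon_n\rangle$, and let $B\subset\GL(V)$ be the stabilizer of all the $V^k$. For $w\in S_n$, the Schubert cell $X_w^\circ$ is the $B$-orbit of the coordinate flag with members $\langle\epsilon_{w(1)},\dots,\epsilon_{w(j)}\rangle$. Its closure
\begin{equation}\label{eq:schubert}
X_w=\bigl\{W_\bullet \bigm| \rk(W_j\to V/V^k)\le\#\{i\le j: w(i)\le k\}\text{ for all } j,k\bigr\}
\end{equation}
has codimension $\ell(w)$, and we denote its class by $\sigma_w$.

We call $w$ \emph{admissible} for $X$ if $w(j)<w(j+1)$ for all $j\notin\{d_1,\dots,d_m\}$. In this case $X_w$ is the preimage of a Schubert variety of $\ov X$, for which we use the same notation. All Schubert classes of $\ov X$ arise in this way.

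\begin{defn}
The class $\sigma_w$ is \emph{effective on $X$} if it is the class over $\ov F$ of an effective cycle on $X$.
\end{defn}

The class of any subvariety of $\ov X$ is a nonzero combination of Schubert classes with nonnegative integer coefficients. A cycle as in the definition therefore consists of one geometrically integral subvariety, with multiplicity one.

\subsection{Rigid and flexible descents}

Let $s_k$ be the transposition $(k\ \,k+1)$. We say that $v$ is a \emph{prefix} of $w$ if some reduced word for $w$ begins with a reduced word for $v$. Equivalently, every inversion of $v^{-1}$ is an inversion of $w^{-1}$. Here an inversion of $u$ is a pair $a<b$ with $u(a)>u(b)$.

\begin{defn}
Let $\Des(w)$ be the set of $k$ such that $s_k$ is a prefix of $w$. A \emph{descent} $k\in\Des(w)$ is \emph{rigid} if $s_ks_{k-1}$ or $s_ks_{k+1}$ is a prefix of $w$, and \emph{flexible} otherwise.
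\end{defn}

In \eqref{eq:schubert}, only the conditions with $k\in\Des(w)$ are needed. Put $u=w^{-1}$, with $u(0)=0$ and $u(n+1)=n+1$. Then $k$ is a descent if and only if $u(k)>u(k+1)$, and it is a flexible descent if and only if
\begin{equation}\label{eq:flex}
u(k-1)<u(k+1)<u(k)<u(k+2).
\end{equation}

For $X=\SB(d,A)$, the partition $\lambda$ corresponds to the admissible permutation with $w(i)=i+\lambda_{d+1-i}$ for $i\le d$. Put $S=\{w(1),\dots,w(d)\}$. Then $k$ is a descent when $k\notin S$ and $k+1\in S$. It is flexible when moreover $k-1\in S\cup\{0\}$ and $k+2\notin S$. So the descents are the numbers $n-a_j$ attached to the corners, and the two notions of flexibility agree. Since $\ind(A)$ divides $n$, the conditions in the introduction may be imposed on $a_j$ or on $n-a_j$.

\begin{lem}\label{lem:prefix}
Let $w$ be admissible for $X$, and let $v$ be a prefix of $w$.
\begin{enumerate}
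\item $\sigma_w$ is effective on $X$ if and only if it is effective on $\Fl(A)$.
\item If $\sigma_w$ is effective on $\Fl(A)$, then so is $\sigma_v$.
\item If $[\OO_{X_w}]$ is rational on $\Fl(A)$, then so is $[\OO_{X_v}]$. If $a\sigma_w$ is rational for an integer $a$, then so is $a\sigma_v$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi_j$ be the projection from $\Fl(A)$ which forgets the ideal of reduced rank $j$. It is a smooth conic bundle. The operator $\pi_j^*\pi_{j*}$ acts on cycles, on Chow groups and on $K_0$. It commutes with extension of scalars and preserves effective cycles. If $w(j)>w(j+1)$, it takes the cycle $X_w$ to $X_{ws_j}$, and $[\OO_{X_w}]$ to $[\OO_{X_{ws_j}}]$; see \cite[Chapter 3]{BK}. Iterating gives (2) and (3).

For (1), let $\pi:\Fl(A)\to X$ be the projection. One direction is flat pullback. Conversely, let $Z\subset\Fl(A)$ be a subvariety of class $\sigma_w$. For $j\notin\{d_1,\dots,d_m\}$ we have $\pi_{j*}\sigma_w=0$, so $\ov Z$ is a union of fibers of $\pi_j$. Any two points in a geometric fiber of $\pi$ are joined by a chain of such fibers. Hence $Z=\pi^{-1}(\pi(Z))$. Since $\pi$ is smooth and $\pi^*$ is injective over $\ov F$, the class of $\pi(Z)$ is $\sigma_w$.
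\end{proof}

\section{Constructing subvarieties}

\subsection{Divisors and symplectic involutions}

We begin with the classes whose construction needs no ideal of $A$.

\begin{lem}\label{lem:flexible}
If every descent of $w$ is flexible and divisible by $\exp(A)$, then $\sigma_w$ is effective on $\Fl(A)$.
\end{lem}

\begin{proof}
Put $u=w^{-1}$. There is nothing to prove if $A$ is split.

Suppose that $\exp(A)\ge3$. Distinct descents then differ by at least $3$. By \eqref{eq:flex}, exchanging $u(k)$ and $u(k+1)$ for every descent $k$ produces an increasing sequence. So $w$ is the product of the commuting reflections $s_k$, $k\in\Des(w)$, and Monk's rule gives
$$
\sigma_w=\prod_{k\in\Des(w)}\sigma_{s_k}=\prod_{k\in\Des(w)}c_1(\det W_k^*).
$$
For these $k$ the algebra $A^{\otimes k}$ is split, so $\det W_k^*$ descends to a line bundle on $\Fl(A)$ \cite[Section 2]{MT}. That bundle is globally generated, as this can be checked over $\ov F$. For any subvariety it has a section which does not vanish identically there. Its first Chern class therefore takes classes of effective cycles to classes of effective cycles, and $\sigma_w$ is effective.

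Suppose now that $\exp(A)=2$, and write $n=2l$. Then $A$ has a symplectic involution \cite[(2.8), (3.1)]{KMRT}. The isotropic ideals of reduced rank $l$ form a subvariety of $\SB(l,A)$ which is a form of the Lagrangian Grassmannian. Its class is the top Chern class of $\Lambda^2W_l^*$. By \cite[Example 14.5.1]{Fu}, this is the Schubert class of the partition $[l-1,\dots,1,0]$. The corresponding permutation is
$$
w_*=(1,3,\dots,2l-1,2,4,\dots,2l)
$$
in one-line notation. By Lemma \ref{lem:prefix}, it suffices to show that $w$ is a prefix of $w_*$.

The inversions of $w_*^{-1}$ are all the pairs $a<b$ with $a$ even and $b$ odd. By \eqref{eq:flex} we have $u(i)<u(i+2)$ for all $i$, so the two members of an inversion of $u$ have different parities. Let $a<b$ with $a$ odd and $b$ even. Then $b-1$ is not a descent, so $u(a)\le u(b-1)<u(b)$. Thus every inversion of $u$ is an inversion of $w_*^{-1}$.
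\end{proof}

\subsection{Adding a flag of ideals}

To treat the rigid descents, we use a correspondence of the kind which underlies the motivic decompositions in \cite{Bro}.

\begin{prop}\label{prop:construct}
If $\exp(A)$ divides every descent of $w$ and $\ind(A)$ divides every rigid descent, then $\sigma_w$ is effective on $\Fl(A)$.
\end{prop}

\begin{proof}
Let $k_1<\dots<k_r$ be the rigid descents, and put $k_0=0$ and $k_{r+1}=n$. Write $A=\End_D(M)$ with $D$ a division algebra. By hypothesis there is a chain of $D$-subspaces $M=M^0\supset\dots\supset M^{r+1}=0$ such that the ideal $\Hom_D(M,M^i)$ has reduced rank $n-k_i$. Choose the basis of $V$ so that this ideal corresponds to $V^{k_i}$. The algebras $A_i=\End_D(M^{i-1}/M^i)$ are Brauer equivalent to $A$. The variety $Y=\prod_i\Fl(A_i)$ is a form of the product of the flag varieties of the spaces $V^{k_{i-1}}/V^{k_i}$.

Let $\Sigma=\prod_iS_{k_i-k_{i-1}}\subset S_n$. Write $w=vw'$, where $v=(v_i)\in\Sigma$ and $w'$ is the shortest element of $\Sigma w$. Each $v_i$, viewed in $S_n$, is a prefix of $w$. Hence the descents of $v_i\in S_{k_i-k_{i-1}}$ are flexible, and they have the form $k-k_{i-1}$ with $k\in\Des(w)$. These numbers are divisible by $\exp(A)$. By Lemma \ref{lem:flexible}, the class of the Schubert variety $Y_v=\prod_iX_{v_i}$ is represented by an effective cycle on $Y$.

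Let $Q\subset\GL(V)$ be the stabilizer of the $V^{k_i}$. Consider the $Q$-orbit
$$
O=\coprod_{x\in\Sigma}X^\circ_{xw'}.
$$
A flag in $O$ induces a flag in each $V^{k_{i-1}}/V^{k_i}$, and this defines a $Q$-equivariant morphism $\gr:O\to Y$. The orbit $O$ is described by the ranks of intersections with the chosen ideals, so $O$ and $\gr$ descend to $F$. The values $k_{i-1}+1,\dots,k_i$ occur in increasing order in $w'$. It follows that $\gr$ takes the coordinate flag of $xw'$ to that of $x$. By $B$-equivariance, $\gr^{-1}(Y_x^\circ)=X^\circ_{xw'}$.

Let $\Gamma\subset Y\times\Fl(A)$ be the closure of the graph of $\gr$, with projections $\pr_1$ and $\pr_2$. It is geometrically integral. Over $\ov F$, the map $\pr_1$ is a $Q$-equivariant map to $\ov Y=Q/B$. It is therefore a Zariski locally trivial fibration with integral fiber. In particular $\pr_1$ is flat and $\pr_1^{-1}(Y_v)$ is integral. The latter contains the graph of $\gr$ over $X_w^\circ$ as an open subset, so $\pr_2$ maps it birationally onto $X_w$. Hence
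$$
\pr_{2*}\pr_1^*[Y_v]=\sigma_w.
$$
The operator $\pr_{2*}\pr_1^*$ is defined over $F$ and preserves effective cycles, which completes the proof.
\end{proof}

\section{Obstructions from the Grothendieck group}

\subsection{Codimension at most two}

Let $\tau$ be the tautological subbundle on $\Gr(d,n)$. The classes of the Schur functors $S_\lambda\tau$, where $\lambda$ has at most $d$ rows and $n-d$ columns, form a basis of $K_0(\Gr(d,n))$.

\begin{thm}[\cite{LSW}, \cite{Pa}]\label{thm:K}
The map $K_0(\SB(d,A))\to K_0(\Gr(d,n))$ is injective. Its image is spanned by the multiples $\ind(A^{\otimes|\lambda|})[S_\lambda\tau]$ of these basis elements.
\end{thm}

\begin{prop}\label{prop:obstruct}
If $[\OO_{X_w}]$ is rational on $\Fl(A)$, then $\exp(A)$ divides every descent of $w$ and $\ind(A)$ divides every rigid descent.
\end{prop}

\begin{proof}
Let $v$ be a prefix of $w$ which is admissible for some $\SB(d,A)$. By Lemma \ref{lem:prefix} and pushforward, $[\OO_{X_v}]$ is rational on $\SB(d,A)$. Given $k\in\Des(w)$, we apply this to at most three prefixes. In each case $X_v$ is the locus where $\tau\to V/V^k\cong\OO^{\oplus k}$ does not have maximal rank.

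For $v=s_k$ we take $d=k$. Then $[\OO_{X_v}]=1-[\Lambda^k\tau]$. By Theorem \ref{thm:K} the algebra $A^{\otimes k}$ is split, so $\exp(A)\mid k$. Note that this gives $\ind(A^{\otimes(k\pm1)})=\ind(A)$.

If $v=s_ks_{k+1}$ is a prefix, we take $d=k+1$. The Hilbert-Burch resolution of $\OO_{X_v}$ is
$$
0\to(\Lambda^{k+1}\tau)^{\oplus k}\to\Lambda^k\tau\to\OO\to\OO_{X_v}\to0.
$$
If $v=s_ks_{k-1}$ is a prefix, we take $d=k-1$, and the resolution is
$$
0\to\tau\otimes\Lambda^{k-1}\tau\to(\Lambda^{k-1}\tau)^{\oplus k}\to\OO\to\OO_{X_v}\to0.
$$
Each resolution expresses $[\OO_{X_v}]$ through three distinct basis elements, and the coefficient of $[\Lambda^{k\pm1}\tau]$ is $\pm k$. By Theorem \ref{thm:K}, $\ind(A)=\ind(A^{\otimes(k\pm1)})$ divides $k$.
\end{proof}

As in \cite{JKL}, a subvariety $Z\subset X$ is a \emph{twisted form} of $X_w$ if $\ov Z=gX_w$ for some $g\in\GL(V)(\ov F)$.

\begin{thm}\label{thm:main}
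Let $X=\SB(d_1,\dots,d_m;A)$ and let $w$ be admissible for $X$. The following are equivalent.
\begin{enumerate}
\item $X$ has a closed subvariety whose class over $\ov F$ is $\sigma_w$.
\item The class $[\OO_{X_w}]\in K_0(\ov X)$ is rational.
\item $\ind(A)$ divides every rigid descent of $w$, and $\exp(A)$ divides every flexible descent.
\end{enumerate}
Moreover, $X$ contains a twisted form of $X_w$ if and only if $\ind(A)$ divides every descent. Every such form is given by the conditions \eqref{eq:schubert} with respect to a flag of right ideals of $A$ of reduced ranks $n-k$, $k\in\Des(w)$.
\end{thm}

\begin{proof}
(1)$\implies$(2): We use Brion's theorem \cite[Theorem 1]{Bri}, which holds over an algebraically closed field of any characteristic. It says that a subvariety of a flag variety whose class is a sum of distinct Schubert classes has a flat degeneration, inside the flag variety, to a reduced union of Schubert varieties. If $Z\subset X$ has class $\sigma_w$, then $\ov Z$ thus degenerates to $X_w$. So $\chi(\mathcal E|_{\ov Z})=\chi(\mathcal E|_{X_w})$ for all vector bundles $\mathcal E$ on $\ov X$. The Euler pairing on $K_0(\ov X)$ is nondegenerate, and hence $[\OO_{X_w}]=[\OO_{\ov Z}]$ is rational.

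(2)$\implies$(3): Pull back to $\Fl(A)$ and apply Proposition \ref{prop:obstruct}.

(3)$\implies$(1): Apply Proposition \ref{prop:construct} and Lemma \ref{lem:prefix}(1).

If $\ind(A)$ divides every descent, then $A$ has a flag of ideals of the stated ranks, and \eqref{eq:schubert} defines a twisted form. Conversely, suppose that $\ov Z=gX_w$, and let $k\in\Des(w)$. Apply the operators from the proof of Lemma \ref{lem:prefix} to the preimage of $Z$ in $\Fl(A)$, and take the image in $\SB(k,A)$. This gives a divisor over $F$ which becomes
$$
gX_{s_k}=\{W\mid W\cap gV^k\ne0\}
$$
over $\ov F$. Sending an ideal to its incidence divisor defines an $F$-morphism from $\SB(n-k,A)$ to the Hilbert scheme of $\SB(k,A)$. It is a closed immersion, since over $\ov F$ it is the Pl\"ucker embedding into a complete linear system. Our divisor is an $F$-point of its image. So each $gV^k$ with $k\in\Des(w)$ comes from a right ideal of $A$. These ideals define $Z$, and their existence gives $\ind(A)\mid k$.
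\end{proof}

\begin{ex*}
Let $n=8$, $d=3$ and $\lambda=[4,3,0]$. The corner with $a_1=2$ is flexible and the corner with $a_2=4$ is rigid. So $\sigma_\lambda$ is effective exactly when $\exp(A)\mid2$ and $\ind(A)\mid4$. If $A=M_2(D)$ for a biquaternion division algebra $D$, then $\SB(3,A)$ has a subvariety of class $\sigma_\lambda$ but no twisted form of $X_\lambda$.
\end{ex*}

\subsection{Rational multiples of Schubert classes}

Let $m_w$ be the least positive integer for which $m_w\sigma_w\in\CH(\ov X)$ is rational. For Grassmannians, the upper bound below is \cite[Corollary 4.3]{JKL}.

\begin{prop}\label{prop:multiples}
We have
$$
\frac{\exp(A)}{\gcd(\exp(A),\Des(w))}\ \Bigm|\ m_w\ \Bigm|\ \frac{\ind(A)}{\gcd(\ind(A),\Des(w))}.
$$
In particular, the upper bound equals $m_w$ if $\ind(A)=\exp(A)$.
\end{prop}

\begin{proof}
For $k\in\Des(w)$, Lemma \ref{lem:prefix} shows that $m_w\sigma_{s_k}$ is rational on $\Fl(A)$. So $(\det W_k)^{\otimes m_w}$ descends, which means that $\exp(A)\mid km_w$ \cite[Section 2]{MT}. This is the lower bound.

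For the upper bound we repeat the transfer argument of \cite{JKL}. Put $g=\gcd(\ind(A),\Des(w))$. For each prime $p$ there is a finite extension $E/F$ such that $\ind(A_E)\mid g$ and $v_p([E:F])\le v_p(\ind(A)/g)$. The class $\sigma_w$ is effective on $X_E$, so $m_w$ divides $[E:F]$.
\end{proof}

We do not determine $m_w$ in general when $\ind(A)\ne\exp(A)$. In that case the condition $m_w=1$ can be strictly weaker than those of Theorem \ref{thm:main}.

\begin{ex*}
Let $A$ be a division algebra of degree $16$ and exponent $2$, and let $X=\SB(9,A)$. The classes $[\Lambda^8\tau]$ and $2c_1(\tau)$ are rational, and hence so is
$$
\sigma_{1,1}=c_2(\tau)=c_2(\Lambda^8\tau)-7\,(2c_1(\tau))^2.
$$
The partition $[1,1]$ has a rigid corner with $a_2=8$. So $\sigma_{1,1}$ is not effective on $X$.
\end{ex*}

\section{Torsion in codimension two}

\subsection{Preliminaries}

Write $H^3(F)=H^3(F,\Q/\Z(2))$, with the usual definition of the $p$-part in characteristic $p$. Let $H^3(E/F)$ and $\Br(E/F)$ denote the kernels of restriction to an extension $E$. We have $H^3(E/F)=0$ if $E/F$ is purely transcendental.

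Let $X=\SB(d_1,\dots,d_m;A)$ and $d=\gcd(d_1,\dots,d_m)$. The variety $X$ has an $E$-point if and only if $\ind(A_E)\mid d$, and then $E(X)/E$ is purely transcendental. The group $\Br(F(X)/F)$ is generated by $[A^{\otimes d}]$. For a product of such varieties, it is generated by the corresponding classes for the factors \cite{MT}. We need two further known results.

\begin{thm}[{\cite[Theorem 2.1]{Pe}, \cite{Me95}}]\label{thm:peyre}
If $X$ is a product of Severi-Brauer flag varieties, then
$$
\Tors\CH^2(X)\cong\frac{H^3(F(X)/F)}{F^\times\cdot\Br(F(X)/F)},
$$
where the denominator is the subgroup generated by the cup products.
\end{thm}

\begin{thm}[\cite{Me16}, \cite{LM}]\label{thm:BG}
If $G$ is a split semisimple group over $F$, then $\CH^2(BG)$ is torsion-free.
\end{thm}

Indeed, let $C$ be the kernel of the universal cover of $G$. By \cite[Theorem 3.9]{Me16}, the torsion subgroup is the kernel of the natural map from $C^*\otimes F^\times$ to the group of degree $3$ invariants of $G$. This map is injective by the main theorem of \cite{LM}.

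Let $T$ be a split maximal torus of $G$, and let $R(G)$ be the representation ring. For $\xi\in R(G)$ put
$$
q(\xi)=\tfrac12\sum_\mu\mu^2,
$$
where $\mu$ runs over the weights of $\xi$ with their multiplicities. The weights sum to zero, so $q(\xi)$ takes integer values on the cocharacters of $T$. Since $G$ has no nontrivial characters, $c_2:R(G)\to\CH^2(BG)$ is additive, and $c_2(\xi)$ restricts to $-q(\xi)$ in $\CH^2(BT)$. Restriction to $BT$ is injective modulo torsion \cite{EG}, hence injective by Theorem \ref{thm:BG}. We conclude:
\begin{equation}\label{eq:c2}
q(\xi)=q(\eta)\quad\Longrightarrow\quad c_2(\xi)=c_2(\eta)\ \text{ in }\CH^2(BG).
\end{equation}
The same equality then holds for the virtual bundles associated with any $G$-torsor over a smooth variety.

\subsection{A computation with Dynkin indices}

Fix a prime $p$ and powers $N>e>1$ of $p$, and put $f=e/p$. Define
$$
G=(\SL_e\times\SL_N\times\SL_f)/\mu_e,\qquad H=(\SL_N\times\SL_f)/\mu_e,
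$$
where $\mu_e$ is embedded by $\zeta\mapsto(\zeta,\zeta,\zeta^p)$ and $\zeta\mapsto(\zeta,\zeta^p)$ respectively. The projection $G\to H$ makes $R(H)$ a subring of $R(G)$. Let $q_1,q_2,q_3$ be the forms attached to the standard representations of the three factors. If $f=1$, then $q_3=0$. For $\xi\in R(G)$ we can write
$$
q(\xi)=aq_1+bq_2+cq_3,\qquad a,b,c\in\Z.
$$

\begin{lem}\label{lem:dynkin}
If $a=0$, there are an integer $t$ prime to $p$ and an element $\eta\in R(H)$ such that $q(t\xi)=q(\eta)$.
\end{lem}

\begin{proof}
We first show that $e\mid b$ for every $\xi\in R(G)$. Let $\chi=\sum_\mu x^\mu$ be a homogeneous symmetric polynomial of degree $k$ in $l$ variables, viewed as a character of $\SL_l$ of dimension $r$. Put $\kappa=\sum\mu_1$. By symmetry $l\kappa=kr$, so
\begin{equation}\label{eq:rank}
l\mid kr.
\end{equation}
For $l\ge2$ put $\alpha=\sum\mu_1^2$ and $\beta=\sum\mu_1\mu_2$. Then $q(\chi)$ is $\iota=\alpha-\beta$ times the form of the standard representation. We have $\alpha+(l-1)\beta=\sum\mu_1(\mu_1+\dots+\mu_l)=k\kappa$, and so
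\begin{equation}\label{eq:index}
\iota=k\kappa-l\beta.
\end{equation}

The group $R(G)$ is spanned by products $\chi_1\chi_2\chi_3$ of such characters of the three factors, with degrees satisfying $e\mid k_1+k_2+pk_3$. For such a product, $b=r_1r_3\iota_2$. By \eqref{eq:rank}, $e$ divides $k_1r_1$ and $pk_3r_3$. Hence $e$ divides $k_2r_1r_3$. Since $e\mid N$, formula \eqref{eq:index} gives $e\mid b$.

Now let $a=0$. The representation $\Lambda^eF^N$ of $H$ has form $\binom{N-2}{e-1}q_2$. The number
$$
\binom{N-2}{e-1}=\binom Ne\,\frac{e(N-e)}{N(N-1)}
$$
has $p$-part exactly $e$, because $\binom Ne$ and $N-e$ have $p$-parts $N/e$ and $e$. After multiplying $\xi$ by an integer prime to $p$ and subtracting a multiple of $\Lambda^eF^N$, we may assume that $q(\xi)=cq_3$. If $f=1$ we are done.

Suppose that $f>1$. Choose $\nu_1\in\Q^e$ and $\nu_2\in\Q^N$ with coordinate sum $0$ and all coordinates in $-\frac1e+\Z$. Put $\nu_3=(1,0,\dots,0)-\frac1f(1,\dots,1)\in\Q^f$. Then $\nu=(\nu_1,\nu_2,\nu_3)$ is a cocharacter of the diagonal torus of $G$, so
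$$
q(\xi)(\nu)=\frac{c(f-1)}{2f}
$$
is an integer. The representation $\End(F^f)$ of $H$ has form $2fq_3$. Thus $q((f-1)\xi)$ is an integer multiple of $q(\End(F^f))$, and $f-1$ is prime to $p$.
\end{proof}

\subsection{A primary case}

We apply the lemma on the punctured cone over $\SB(e,A)$, where the tautological bundle has trivial determinant.

\begin{prop}\label{prop:primary}
Let $A$ be a division algebra of degree $N$ and exponent $e$, with $\ind(A^{\otimes p})=f$. Then $\CH^2(\SB(e,A))$ is torsion-free.
\end{prop}

\begin{proof}
Put $X=\SB(e,A)$.

\emph{Step 1: a $G$-torsor on the cone.} Let $A'$ be the division algebra of degree $f$ with $[A']=p[A]$. Let $H'=(\GL_N\times\GL_f)/\Gm$, with $\Gm$ embedded by $t\mapsto(t,t^p)$. This group is a central extension of $\PGL_N\times\PGL_f$ by $\Gm$. The obstruction to lifting $(A,A')$ to an $H'$-torsor is $p[A]-[A']=0$. Since $H'/H\cong\Gm$, Hilbert's Theorem 90 shows that $(A,A')$ even lifts to an $H$-torsor $\TT$ over $F$.

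We have $X=\TT/P$, where $P\subset H$ is the stabilizer of an $e$-dimensional subspace $W\subset F^N$. The determinant on $W$ is trivial on $\mu_e$, so it is a character of $P$. Let $P_0$ be its kernel, and put $X_0=\TT/P_0$. Then $X_0\to X$ is the $\Gm$-torsor of a line bundle which becomes $\det\tau$ over $\ov F$. The class $h$ of this bundle generates $\Pic(X)$, so
\begin{equation}\label{eq:cone}
\CH^2(X_0)=\CH^2(X)/\Z h^2.
\end{equation}
Since $2\le e\le N-2$, the group $\CH^2(\ov X)$ is free on $h^2$ and $c_2(\tau)$. Hence $\CH^2(\ov X_0)$ is free on $c_2(\tau)$.

The homomorphism $P_0\to G$, $(g,g')\mapsto(g|_W,g,g')$, turns the $P_0$-torsor $\TT\to X_0$ into a $G$-torsor. This gives a map $R(G)\to K_0(X_0)$. A representation of $H$ yields a bundle pulled back from $\operatorname{Spec}F$, which is trivial.

\emph{Step 2: the image of $R(G)$ contains that of $K_0(X)$.} We claim that for each $k\ge0$ there is a virtual representation $\rho_k$ of $\SL_N\times\SL_f$, of dimension $\ind(A^{\otimes k})$, on which $\mu_e$ acts by $\zeta^k$. We may assume that $0\le k<e$. It suffices to find representations on which $\mu_e$ acts by $\zeta^k$, and whose dimensions have greatest common divisor dividing $\ind(A^{\otimes k})$.
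\begin{itemize}
\item For $k=0$, take the trivial representation.
\item For $p\nmid k$, take $\Lambda^kF^N$ and $(F^N)^{\otimes k}$. The greatest common divisor is $N=\ind(A^{\otimes k})$.
\item For $k=pj$ with $0<j<f$, take $\Lambda^jF^f$ and $(F^f)^{\otimes j}$. The greatest common divisor is $f/\gcd(f,j)=\exp(A^{\otimes k})$.
\end{itemize}
This proves the claim.

Now $S_\lambda W\otimes\rho_{|\lambda|}^*$ is a virtual representation of $P$. The associated class in $K_0(X)$ becomes $\ind(A^{\otimes|\lambda|})[S_\lambda\tau]$ over $\ov F$. By Theorem \ref{thm:K}, these classes generate $K_0(X)$. The restriction of $S_\lambda W\otimes\rho_{|\lambda|}^*$ to $P_0$ comes from $R(G)$, which completes this step.

\emph{Step 3: conclusion.} Let $z\in\CH^2(X)$ be a torsion element. Its order is a power of $p$, because $A$ has a splitting field of degree $N$. By Riemann-Roch without denominators, $z$ is the second Chern class of an element of $K_0(X)$ \cite[Example 15.3.6]{Fu}. By Step 2, $z|_{X_0}=c_2(\xi)$ for some $\xi\in R(G)$. Write $q(\xi)=aq_1+bq_2+cq_3$.

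Over $\ov F$, the $G$-torsor lifts to the torsor under $\SL_e\times\SL_N\times\SL_f$ given by $\tau$ and two trivial bundles. So $c_2(\xi)=a\,c_2(\tau)$ in $\CH^2(\ov X_0)$. Since $z$ is torsion, $a=0$. Take $t$ and $\eta$ as in Lemma \ref{lem:dynkin}. By \eqref{eq:c2} and Step 1,
$$
tz|_{X_0}=c_2(t\xi)=c_2(\eta)=0.
$$
By \eqref{eq:cone}, $tz$ is a multiple of $h^2$. As $h^2$ has infinite order, $tz=0$. As $t$ is prime to $p$, $z=0$.
\end{proof}

\subsection{The general case}

The hypothesis on $A^{\otimes p}$ can be removed by induction, once the result is phrased in terms of Galois cohomology.

\begin{prop}\label{prop:injective}
Let $X=\SB(d_1,\dots,d_m;A)$. If $\exp(A)$ divides every $d_i$, then $H^3(F(X)/F)=0$.
\end{prop}

In exponent $2$ and characteristic different from $2$, this can also be deduced from Arason's theorem on the function fields of Albert quadrics \cite{Ara}.

\begin{proof}
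We first show, by induction on $r$ and for all base fields, that if $\exp(A)\mid p^r$ then there is an extension $E/F$ with
$$
H^3(E/F)=0\qquad\text{and}\qquad\ind(A_E)\mid p^r.
$$
The case $r=0$ is trivial. Let $r\ge1$. By the induction hypothesis for $A^{\otimes p}$, we may enlarge $F$ and assume that $\ind(A^{\otimes p})\mid p^{r-1}$. If now $\exp(A)<p^r$, we use the induction hypothesis again. If $\ind(A)\mid p^r$, we take $E=F$.

In the remaining case $\exp(A)=p^r<\ind(A)$ and $\ind(A^{\otimes p})=p^{r-1}$. Let $D$ be the division algebra Brauer equivalent to $A$, and put $Y=\SB(p^r,D)$. By Proposition \ref{prop:primary}, $\CH^2(Y)$ is torsion-free. Also $\Br(F(Y)/F)=0$. Theorem \ref{thm:peyre} gives $H^3(F(Y)/F)=0$, so we may take $E=F(Y)$.

For arbitrary $A$, apply this to the primary components in turn. We obtain an extension $E/F$ with $H^3(E/F)=0$ and $\ind(A_E)\mid\exp(A)$. Then $E(X)/E$ is purely transcendental, so $H^3(E(X)/F)=0$. Since $F(X)\subset E(X)$, the result follows.
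\end{proof}

\begin{thm}\label{thm:torsion}
Let $X$ and $Y$ be products of Severi-Brauer flag varieties with $\Br(F(X)/F)=\Br(F(Y)/F)$. Then
$$
H^3(F(X)/F)=H^3(F(Y)/F)\qquad\text{and}\qquad\Tors\CH^2(X)\cong\Tors\CH^2(Y).
$$
In particular, if $d=\gcd(d_1,\dots,d_m)$, then
$$
\Tors\CH^2(\SB(d_1,\dots,d_m;A))\cong\Tors\CH^2(\SB(A^{\otimes d})).
$$
\end{thm}

\begin{proof}
Over $F(Y)$, and over any extension of it, each factor of $X$ satisfies the hypothesis of Proposition \ref{prop:injective}. So $H^3(F(Y))\to H^3(F(X\times Y))$ is injective, and therefore $H^3(F(Y)/F)=H^3(F(X\times Y)/F)$. By symmetry this group also equals $H^3(F(X)/F)$. Now apply Theorem \ref{thm:peyre}. In the last assertion, both Brauer kernels are generated by $[A^{\otimes d}]$.
\end{proof}

To make this explicit, we recall three results of Karpenko \cite[Sections 1, 4 and 5]{Ka98} on the group $\Tors\CH^2(\SB(C))$, for a central simple algebra $C$.
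\begin{enumerate}
\item[(a)] It depends only on the Brauer class of $C$, and it is the direct sum of the corresponding groups for the primary components of $C$.
\item[(b)] It vanishes if $\ind(C)=\exp(C)$, and also if $\ind(C)=4$.
\item[(c)] Let $C_0$ be a division algebra of index and exponent $p^l$, where $l\ge2$ if $p$ is odd and $l\ge3$ if $p=2$. If $C$ is the extension of $C_0$ to the function field of $\SB(C_0^{\otimes p})$, then the group has order $p$.
\end{enumerate}

\begin{cor}\label{cor:range}
The group $\CH^2(\SB(d,A))$ is torsion-free if $\exp(A)\mid d$, and also if $\ind(A)=\exp(A)$. For given $N$ and $d$, it is torsion-free for all algebras of index $N$ and degree greater than $d$, over all fields, if and only if $N/\gcd(N,d)$ is divisible neither by $8$ nor by the square of an odd prime.
\end{cor}

\begin{proof}
If $\ind(A)=N$, then $\ind(A^{\otimes d})$ divides $N/\gcd(N,d)$. In the first two cases it follows that $\ind(A^{\otimes d})=\exp(A^{\otimes d})$. All the vanishing statements now follow from Theorem \ref{thm:torsion} together with (a) and (b).

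Conversely, suppose that the $p$-part $p^l$ of $N/\gcd(N,d)$ is as in (c). Take an algebra $A_0$ of index and exponent $N$ and of degree greater than $d$, for example over a global field $F_0$. Let $C_0$ be the division algebra representing the $p$-primary component of $d[A_0]$. It has index and exponent $p^l$. Put $F=F_0(\SB(C_0^{\otimes p}))$ and $A=(A_0)_F$. The index reduction formula \cite{SV} gives
$$
\ind(A)=\gcd\nolimits_{j}\ \ind(A_0\otimes C_0^{\otimes pj}).
$$
The class of $A_0\otimes C_0^{\otimes pj}$ is obtained from $[A_0]$ by multiplying its $p$-primary component by $1+pdj$, which is prime to $p$. Hence $\ind(A)=N$. By (a), (c) and Theorem \ref{thm:torsion}, $\CH^2(\SB(d,A))$ has an element of order $p$.
\end{proof}

\begin{rem}
The case of $\SB(2,A)$ with $\ind(A)=8$ was left open in \cite[Remark 5.11]{JKL}. By the corollary, $\CH^2(\SB(2,A))$ is always torsion-free in this case, although $\CH^2(\SB(A))$ need not be. The least index at which $\CH^2(\SB(2,A))$ can have torsion is $9$, and the least such power of $2$ is $16$.
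\end{rem}

\end{document}
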